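\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\One}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\Qn}{Q^{\rm near}}
\newcommand{\Qf}{Q^{\rm far}}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Bounded solutions of non-cutoff Boltzmann]{Nash's Argument for Weighted
$L^\infty$ Solutions to the Non-cutoff Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
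Alonso, Morimoto, Sun and Yang proved that the non-cutoff Boltzmann equation with
hard potentials on the torus has a global, exponentially relaxing solution when the
datum is close to a Maxwellian in polynomially weighted $L^2\cap L^\infty$. We give a
short self-contained proof for all $0<s<1$ and $0\le\gamma\le1$. It rests on one
weighted $L^p$ inequality for the collision operator, uniform in $p$ and in an angular
truncation. The inequality propagates weighted $L^2$ and $L^\infty$ norms. Applied to
the adjoint equation, it gives $L^2\to L^\infty$ smoothing by Nash's argument. Combined
with the linearized $H$-theorem, for a weight equal to the Maxwellian plus a small
polynomial tail, it gives exponential decay. No level sets, trilinear Sobolev estimates,
spectral theory or conditional regularity theorems are used.

\smallskip
\noindent{\bf Keywords:} Boltzmann equation, long-range interactions, Nash inequality,
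polynomial weights, convergence to equilibrium.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup and Objective}
Let $F=F(t,x,v)\ge0$, with $x\in\T^3=\R^3/2\pi\Z^3$ and $v\in\R^3$, be governed by
\begin{equation}\label{eq:B}
 \partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
where
\[
 Q(G,F)=\iint_{\R^3\times\mathbb S^2}|v-v_*|^\gamma b(\cos\theta)\,
 (G_*'F'-G_*F)\dd\sigma\dd v_* .
\]
Primes and stars denote evaluation at $v_*$ and at
$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$, $v_*'=v+v_*-v'$. The angle $\theta$ between
$\sigma$ and $v-v_*$ is restricted, as usual, to $[0,\pi/2]$. Put
$\beta(\theta)=2\pi b(\cos\theta)\sin\theta\ge0$. We assume that $0\le\gamma\le1$ and
that, for some $s\in(0,1)$, $c_b>0$ and $\theta_0\in(0,\frac1{40}]$,
\begin{equation}\label{eq:kernel}
 \int_0^{\pi/2}\theta^2\beta(\theta)\dd\theta<\infty,\qquad
 \beta(\theta)\ge c_b\,\theta^{-1-2s}\quad\text{for }0<\theta\le\theta_0 .
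\end{equation}
This holds whenever $\beta\sim C\theta^{-1-2s}$ at $0$ and $\beta$ is integrable away
from $0$, which is the setting of \cite{AMSY2}.

We write $F=\mu+f$ with $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and consider perturbations
satisfying
\begin{equation}\label{eq:moments}
 \iint_{\T^3\times\R^3}(1,v,|v|^2)\,f\dd v\dd x=0 .
\end{equation}
As in \cite{AMSY2}, solutions are distributional. Let $\Av$ denote the average over the
azimuth of $\sigma$ at fixed $\theta$, and set
$W\zeta(v,v_*)=|v-v_*|^\gamma\int_0^{\pi/2}\Av(\zeta'-\zeta)\,\beta\dd\theta$.
A function $F$ with $\jp v^7F$ bounded \emph{solves} \eqref{eq:B} if, for all
$\zeta\in C_c^\infty([0,\infty)\times\T^3\times\R^3)$,
\begin{equation}\label{eq:weak}
 \iint F_0\,\zeta(0)\dd v\dd x+\iiint\Big(F(\partial_t+v\cdot\nabla_x)\zeta
 +\int FF_*\,W\zeta\dd v_*\Big)\dd v\dd x\dd t=0 .
\end{equation}
Our objective is an elementary construction of such solutions for data with no regularity.

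\subsection{Significance and Main Result}
Global solutions near $\mu$ without angular cutoff were first obtained in Sobolev spaces
with Gaussian weights \cite{GS,AMUXY}. The regularity in $x$ was later lowered to the
Wiener algebra \cite{DLSS}, and polynomial tails were treated in \cite{HTT,AMSY1},
following the cutoff theory of \cite{GMM}. All these spaces are algebras in $x$ that
exclude discontinuous data.

Merely bounded data were reached by Alonso, Morimoto, Sun and Yang \cite{AMSY2}. Their
proof runs a De Giorgi iteration on weighted level sets, for a linear problem and again
for the nonlinear one. It uses an $L^p$ averaging lemma, trilinear estimates, and the
spectral gap and semigroup bounds of \cite{AMSY1}, and it needs a further approximation
when $s\ge\frac12$. Cao \cite{Cao} carried the method over to soft potentials.

The shortest alternative known to us is due to Silvestre and Snelson \cite{SS}. They
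prove short-time existence and then invoke two deep theorems: the conditional regularity
of Imbert and Silvestre \cite{IS} and the convergence theorem of Desvillettes and Villani
\cite{DV}. This yields smooth solutions, but it requires $\gamma+2s\le2$, and the
exponential rate has to be taken from elsewhere.

The proof below covers the whole range of \cite{AMSY2}, with the rate. The only fact
that it imports from the theory of the Boltzmann equation, beyond the symmetries of $Q$,
is the classification of collision invariants. Write
$\|f\|_{L^p_k}=\|\jp v^kf\|_{L^p(\T^3\times\R^3)}$, where $\jp v^2=1+|v|^2$.

\begin{thm}\label{thm:main}
Let $\gamma\in[0,1]$ and $s\in(0,1)$, and assume \eqref{eq:kernel}. There is $k_*$ such
that for each $k_0\ge k_*$ there are $\delta_*,\lambda',C_*>0$ with the following
property. If $F_0=\mu+f_0\ge0$, where $f_0$ satisfies \eqref{eq:moments} and
$\|f_0\|_{L^\infty_{k_0}}\le\delta_*$, then \eqref{eq:B} has a global solution
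$F=\mu+f\ge0$ with
\begin{equation}\label{eq:main1}
 \|f(t)\|_{L^\infty_{k_0}}\le C_*e^{-\lambda't}\|f_0\|_{L^\infty_{k_0}},\qquad t\ge0 .
\end{equation}
For every $k\ge k_0$ such that $f_0\in L^2_k$, this solution also satisfies
\begin{equation}\label{eq:main2}
 \|f(t)\|_{L^2_k}\le C_ke^{-\lambda't}\|f_0\|_{L^2_k},\qquad t\ge0 .
\end{equation}
\end{thm}

This contains Theorem~1.1 of \cite{AMSY2}. In addition, the endpoints $\gamma=0,1$ are
allowed, the higher $L^2$ moment is not needed for existence, and $\delta_*$ does not
depend on $k$. We do not address uniqueness. One step is a compactness argument, so
$\delta_*$ and $\lambda'$ are not explicit.

\subsection{Notations}
Double bars denote norms in $(x,v)$ and single bars norms in $v$ alone. Thus
$|f|_{L^p_k}=|\jp v^kf|_{L^p}$, and $|\phi|_{L^p(m)}^p=\int|\phi|^pm\dd v$ for a weight
$m$. We put $|\zeta|_{C^2_N}=\sup_v\jp v^N(|\zeta|+|\nabla\zeta|+|\nabla^2\zeta|)$ and
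$p'=p/(p-1)$. The ball $\{|v|\le R\}$ is $B_R$. The following symbols keep their meaning
throughout:
\begin{itemize}
\item $m_a=\jp v^{-a}$, $\ \vs=\sin\frac\theta2$, $\ \tau=\tan\frac\theta2$;
\item $s'=s/14$ and $\alpha=s'/(3+s')$;
\item $a_0\ge14$ and $\lambda>0$, the constants of Proposition~\ref{prop:key};
\item $\ell=a_0+12/\alpha$, $\ k_*=2\ell+10$, and a fixed $k_0\ge k_*$;
\item a regularization parameter $\eps$ and a smallness parameter $\delta$, with
 $0<\eps\le\delta\le\frac12\min\{\theta_0,\min_{B_3}\mu\}$.
\end{itemize}
A function $g(v)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
 G:=\mu+g\ge0,\qquad |g|\le\delta\,m_{k_0}.
\end{equation}
Then $G\ge\mu/2$ on $B_3$ and $|G|_{L^1_3}\le C$. Constants do not depend on
$\eps,\delta,p,g$ unless this is indicated. Up to the end of
Proposition~\ref{prop:key}, only $k_0\ge14$ is used and constants do not depend on $k_0$.
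There, dependence on an exponent such as $a$ is shown by a subscript.

\subsection{Methodology and organization}
We truncate the kernel, so that $Q$ becomes a bounded operator $Q_\eps$, and add a small
Fokker--Planck term. The resulting problem is solved by Picard iteration. Uniform
estimates are proved for the linear operator
\[
 \Lambda_gf=Q_\eps(\mu+g,f)+Q_\eps(f,\mu),
\]
and we set $g=f$ at the end. The main estimate is Proposition~\ref{prop:key}, which says
that $\Lambda_g$ is dissipative in polynomially weighted $L^p$ outside a ball. It is used
in three ways.
\begin{enumerate}
\item With $p=2$ and $p\to\infty$, it bounds weighted norms by unweighted ones.
\item For the adjoint equation, it feeds Nash's argument and gives
 $\|f(t+1)\|_{L^\infty}\le C\|f(t)\|_{L^2_\ell}$.
\item It gives decay of $\iint f^2/\rho$ for $\rho=\mu+\kappa m_{2\ell}$. In the unknown
 $\phi=f/\rho$ the energy identity is \emph{linear in $\rho$}. The part carried by $\mu$
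 is the linearized $H$-theorem, up to a negligible error. The part carried by
 $m_{2\ell}$ is Proposition~\ref{prop:key}, and its bad term has the small factor $\kappa$.
\end{enumerate}
The term $Q(g,f)$ is never treated as a source that loses derivatives. This is why no
trilinear estimate is needed and why $s\ge\frac12$ is not a separate case.

The closest earlier scheme is that of Carrapatoso and Mischler \cite{CM} for the Landau
equation, who combine $L^p$ bounds, ultracontractivity and $L^2$ decay for a
time-dependent linear problem. The smoothing argument is Nash's \cite{Nash}; kinetic
versions appear in \cite{MM,HLW} and, for rough jump kernels, in \cite{AN}. The changes
of variables and the Fourier approach to coercivity come from \cite{ADVW}. Polynomial
barriers are used in \cite{IMS,SS}, and the smallness of $\vs^a$ for large $a$ in
\cite{GMM,AMSY1}. The convexity step is that of $L^p$ estimates \cite{DM} and of the
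general relative entropy method \cite{MMP}. Lemma~\ref{lem:hypo} is a crude form of
Bouchut's theorem \cite{Bo}, proved with a multiplier in the spirit of \cite{JLT}. The
contradiction argument in Section~\ref{sec:decay} is of the kind used by Guo \cite{Guo}.
We do not know an earlier use of the weight in (3), which takes the place of the
semigroup factorization of \cite{GMM,HTT,AMSY1}.

Section~\ref{sec:tools} contains the estimates on the collision operator.
Section~\ref{sec:linear} proves (1) and (2), Section~\ref{sec:decay} proves (3), and
Section~\ref{sec:nonlinear} constructs the solution.

\section{Technical Toolbox}\label{sec:tools}

We quote two classical results.
\begin{itemize}
\item \emph{Collision invariants} \cite[Section 3.1]{CIP}. If
 $\phi\in L^1_{\rm loc}(\R^3)$ and $\phi'+\phi_*'=\phi+\phi_*$ for a.e.\
 $(v,v_*,\sigma)$, then $\phi\in\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$.
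\item \emph{Aubin--Lions lemma} \cite{Simon}. Let $I$ be a bounded interval. A family of
 functions supported in a fixed compact subset of $\T^3\times\R^3$, bounded in
 $L^2(I;H^{s'})$ and with time derivatives bounded in $L^2(I;H^{-4})$, is relatively
 compact in $L^2(I;L^2)$.
\end{itemize}

\subsection{The truncated operator}
Set
\[
 \Phi_\eps(r)=\min\{r,1/\eps\}^\gamma,\qquad \Phi=\Phi_\eps(|v-v_*|),\qquad
 \nu=\Phi_\eps(\jp v),\qquad \beta_\eps=\beta\,\One_{\theta\ge\eps}.
\]
Let $Q_\eps$ and $W_\eps$ be defined like $Q$ and $W$, with $\Phi$ and $\beta_\eps$ in
place of $|v-v_*|^\gamma$ and $\beta$. Write
$\dd\Omega=\Phi\,b\,\One_{\theta\ge\eps}\dd\sigma\dd v_*\dd v$, so that
\[
 \int Q_\eps(G,f)\,\zeta\dd v=\int G_*f\,(\zeta'-\zeta)\dd\Omega
 =\iint G_*f\,W_\eps\zeta\dd v_*\dd v .
\]
We have $\Phi_\eps(Ar)\le A\Phi_\eps(r)$ for $A\ge1$, and $|v-v_*|\le\jp v\jp{v_*}$. Hence
\begin{equation}\label{eq:Phi}
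 1\le\nu\le\jp v,\qquad \Phi\le\min\{\nu\jp{v_*},\ \nu_*\jp v\},\qquad
 c\le\int\tau^2\beta_\eps\dd\theta\le C,
\end{equation}
where the last bounds come from \eqref{eq:kernel}. Let
\[
 z=\tau|v-v_*|\,\omega,\qquad |\omega|=1,\quad\omega\perp v-v_* .
\]
In expressions containing $z$, the symbol $\Av$ is the average over $\omega$.

\begin{lem}\label{lem:cv}
Fix $\theta\in(0,\pi/2]$ and let $H\ge0$. Then
\begin{align}
 \int\Av H(v,v')\dd v&=\cos^{-3}\tfrac\theta2\int\Av H(v+z,v)\dd v
   &&\text{for fixed }v_*,\label{eq:reg}\\
 \int\Av H(v')\dd v_*&=\vs^{-3}\int H(w)\dd w&&\text{for fixed }v.\label{eq:sing}
\end{align}
\end{lem}

\begin{proof}
The vectors $v'-v$ and $v'-v_*$ are orthogonal, with lengths $\vs|v-v_*|$ and
$\cos\frac\theta2\,|v-v_*|$. In polar coordinates about $v_*$, passing from $v$ to $v'$
multiplies the radius by $\cos\frac\theta2$ and turns the direction through the angle
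$\frac\theta2$. The uniform measure on pairs of directions making a given angle is
symmetric in the two directions, which gives \eqref{eq:reg}. For \eqref{eq:sing}, argue
in the same way about $v$, with the factor $\vs$ and the angle $\frac{\pi-\theta}2$.
\end{proof}

Since $\jp{v'}\le\jp v+\jp{v_*}$ and $\theta\ge\eps$, H\"older's inequality and
Lemma~\ref{lem:cv} give
\begin{equation}\label{eq:bounded}
 |Q_\eps(g,h)|_{L^p_k}\le C_{\eps,k}\big(|g|_{L^1}|h|_{L^p_k}+|h|_{L^1}|g|_{L^p_k}\big),
 \qquad 1\le p\le\infty,\quad k\ge0 .
\end{equation}
Formula \eqref{eq:reg} also gives the Carleman representation
\begin{equation}\label{eq:carleman}
 Q_\eps(G,f)(v)=\int G_*K_f(v,v_*)\dd v_*,\qquad
 K_f=\Phi\int\big[J\Av f(v+z)-f(v)\big]\beta_\eps\dd\theta,
\end{equation}
where
\[
 J=\frac{\Phi_\eps(|v-v_*|/\cos\frac\theta2)}{\Phi\,\cos^3\frac\theta2},\qquad
 1\le J\le(1+\tau^2)^2 .
\]

We split the gain term according to the size of $v_*$. Let $n=n(v,v_*,\theta)$ be the
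indicator of the condition
\[
 y:=\tau\jp{v_*}/\jp v\le\tfrac1{10},
\]
and let $n'=n(v',v_*,\theta)$. Define $\Qn$ by replacing $J$ with $nJ$ in
\eqref{eq:carleman}, and put $\Qf=Q_\eps-\Qn$. The whole loss term belongs to $\Qn$. In
weak form,
\begin{equation}\label{eq:nearfar}
 \int\Qn(G,f)\zeta\dd v=\int G_*f\,(n'\zeta'-\zeta)\dd\Omega,\qquad
 \int\Qf(G,f)\zeta\dd v=\int G_*f\,(1-n')\zeta'\dd\Omega .
\end{equation}
Because $\omega\perp v-v_*$, we have
\begin{equation}\label{eq:zv}
 |z\cdot v|\le\tau\,|v\times(v-v_*)|\le\tau|v||v_*|\le y\jp v^2 .
\end{equation}

\subsection{Estimates with polynomial weights}

\begin{lem}\label{lem:smooth}
For $N\ge0$,
\begin{align}
 |W_\eps\zeta|&\le C|\zeta|_{C^2_0}\jp v^3\jp{v_*}^3,\label{eq:W}\\
 |K_\zeta|&\le C_N|\zeta|_{C^2_N}\jp v^{3-N}\jp{v_*}^{N+3},\label{eq:K}\\
 |\Qn(f,\mu)|&\le C_N|f|_{L^1_3}\jp v^{-N}.\label{eq:nearmu}
\end{align}
Moreover $W_\eps\zeta\to W\zeta$ pointwise as $\eps\to0$.
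\end{lem}

\begin{proof}
The claims on $W_\eps$ follow from Taylor's formula, since $\Av(v'-v)=\vs^2(v_*-v)$ and
$|v'-v|=\vs|v-v_*|$. Similarly, $\Av z=0$ and $0\le J-1\le3\tau^2$ give
\[
 |J\Av\zeta(v+z)-\zeta(v)|\le C\tau^2\jp v^2\jp{v_*}^2
 \sup_{0\le r\le1,\ \omega}(|\zeta|+|\nabla^2\zeta|)(v+rz).
\]
As $|v-v_*|\le|v+rz-v_*|$, we have $\jp v\le3\jp{v+rz}\jp{v_*}$, and \eqref{eq:K}
follows. For \eqref{eq:nearmu} take $\zeta=\mu$. If $n=1$, then
$\jp{v+rz}^2\ge\frac45\jp v^2$ by \eqref{eq:zv}. If $n=0$, only the loss term is present,
and $\mu\le100\,\tau^2\jp{v_*}^2\mu$.
\end{proof}

\begin{lem}\label{lem:barrier}
There is $c_1>0$ such that, for all $a\ge6$ and all admissible $g$,
\[
 \Qn(G,m_a)\le\big(-c_1+C_a\jp v^{-1}\big)\,\nu\,m_a .
\]
\end{lem}

\begin{proof}
Suppose $n=1$. Since $|v-v_*|^2\ge\jp v^2-3\jp v\jp{v_*}$,
\[
 \frac{\jp{v+z}^2}{\jp v^2}\ge1+\tau^2+h,\qquad h=\frac{2z\cdot v}{\jp v^2}-3\tau y .
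\]
Here $\Av h=-3\tau y$, and $|h|\le5y\le\frac12$ by \eqref{eq:zv}. Expanding
$(1+\tau^2+h)^{-a/2}$ to second order in $h$ gives
\[
 nJ\,\frac{\Av m_a(v+z)}{m_a(v)}-1\le(1+\tau^2)^{2-a/2}-1+C_a(\tau y+y^2)
 \le\tau^2\Big(-\frac12+C_a\frac{\jp{v_*}^2}{\jp v}\Big).
\]
If $n=0$, the left side is $-1$ and the final bound still holds. Multiply by
$G_*\Phi\beta_\eps$, integrate, and use \eqref{eq:Phi}. The positive term is controlled
by $\int G_*\Phi\jp{v_*}^2\dd v_*\le C\nu$. For the negative one,
$\int G_*\Phi\dd v_*\ge c\nu$, because $|v-v_*|\ge\jp v$ and $G_*\ge c$ on the set
$\{1\le|v_*|\le3,\ v\cdot v_*\le0\}$.
\end{proof}

The next lemma involves only three moments of the second argument.

\begin{lem}\label{lem:far}
Let $a\ge14$, $m=m_a$ and $2\le p<\infty$. The integral
$\mathcal I=\int|\Qf(m\psi,h)|\,|\phi|^{p-1}\dd v$ satisfies
\begin{align}
 \mathcal I&\le C_a|h|_{L^1_3}\,|\jp v\psi|_{L^p(m)}\,|\phi|_{L^p(m)}^{p-1},
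 \label{eq:far1}\\
 \mathcal I&\le|h|_{L^1_3}\Big(C\,(0.85)^{a/2}\,|\psi|_{L^p(\nu m)}|\phi|_{L^p(\nu m)}^{p-1}
 +C_a\,|\psi/\jp v|_{L^p(m)}\,|\phi|_{L^p(m)}^{p-1}\Big).\label{eq:far2}
\end{align}
\end{lem}

\begin{proof}
Let $q=\jp{v'}/\jp{v_*}$. By \eqref{eq:nearfar},
\[
 \mathcal I\le\iiint|h(v)|\,\Av\Big[(1-n')\,\Phi\,q^{a/p'}\,
 \big(m^{1/p}|\psi|\big)(v_*)\,\big(m^{1/p'}|\phi|^{p-1}\big)(v')\Big]
 \beta_\eps\dd v_*\dd\theta\dd v .
\]
We bound $\Phi q^{a/p'}$ pointwise on $\{n'=0\}$ and then apply H\"older's inequality in
$v_*$ and the azimuth. By \eqref{eq:sing} this costs a factor $\vs^{-3/p'}\le\vs^{-3}$.
The $\theta$-integral is therefore bounded as soon as the pointwise bound contains $\vs^5$.

On $\{n'=0\}$ we have $q\le10\tau\le15\vs$, and $7\le a/2\le a/p'\le a$. Hence
\begin{equation}\label{eq:q}
 \Phi q^{a/p'}\le C_a\vs^7\jp v\jp{v_*},
\end{equation}
which gives \eqref{eq:far1}. For \eqref{eq:far2} there are two cases.

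If $\jp v>\vs\jp{v_*}/10$, then \eqref{eq:q} is at most
$C_a\vs^5\jp v^3\jp{v_*}^{-1}$. This gives the second term.

If $\jp v\le\vs\jp{v_*}/10$, then
$\jp{v'}\le\jp v+\vs|v-v_*|\le1.2\,\vs\jp{v_*}$. So $q\le1.2\,\vs\le0.85$, and
$q^{a/p'}\le C(0.85)^{a/2}\vs^6$. Also $\Phi\le\jp v\nu(v_*)$, and
$\Phi=\Phi_\eps(|v'-v|/\vs)\le\vs^{-1}\jp v\nu(v')$. Therefore
$\Phi\le\vs^{-1}\jp v\,\nu(v_*)^{1/p}\nu(v')^{1/p'}$, which gives the first term.
\end{proof}

\subsection{Coercivity and hypoellipticity}
Fix a partition of unity $\chi_j=\chi(\cdot-j)$, $j\in\Z^3$, with $0\le\chi\le1$ and
$\chi\in C_c^\infty(B_1)$.

\begin{lem}\label{lem:coercive}
Let $g$ be admissible, $a\ge0$ and $m=m_a$, and put
\[
 \cD(\phi)=\int n'G_*m\,(\phi'-\phi)^2\dd\Omega+\eps\int m|\nabla\phi|^2\dd v .
\]
Then $|\chi_j\phi|_{H^{s/2}}^2\le C_a\jp j^{a+2}\big(\cD(\phi)+|\phi|^2_{L^2(m)}\big)$.
\end{lem}

\begin{proof}
Let $u=\chi_j\phi$ and $\mathcal R=\jp j^{a+2}(\cD(\phi)+|\phi|^2_{L^2(m)})$. Clearly
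$|u|_{L^2}^2+\eps|\nabla u|_{L^2}^2\le C_a\mathcal R$. This controls the frequencies
$|\eta|\le2/\theta_0$. It also controls $|\eta|\ge1/\eps$, where
$\eps|\eta|^2\ge|\eta|^s$.

For the remaining frequencies let $S_j=\{w:|w+j|\le2,\ |w|\ge1\}$, and take $v_*=v+w$
with $w\in S_j$. Then $z=\tau|w|\omega$ does not depend on $v$. If $|v-j|\le1$ and
$\theta\le\theta_0$, then
\[
 |v_*|\le3,\qquad n=1,\qquad G_*\Phi J\ge c,\qquad m(v+z)\ge c_a\jp j^{-a}.
\]
Moreover
\[
 |u(v+z)-u(v)|\le\chi_j(v)\,|\phi(v+z)-\phi(v)|
 +C\tau\jp j\,\big(|\phi|\One_{B_{2|j|+3}}\big)(v+z).
\]
Rewriting the first integral in $\cD$ by \eqref{eq:reg}, we obtain
\[
 \int_{S_j}\int_\eps^{\theta_0}\Av|u(\cdot+z)-u|_{L^2}^2\,\beta\dd\theta\dd w
 \le C_a\mathcal R .
\]
By Plancherel's theorem the left side is $\int A(\eta)|\hat u(\eta)|^2\dd\eta$, where
\[
 A(\eta)=\int_{S_j}\int_\eps^{\theta_0}\Av|e^{iz\cdot\eta}-1|^2\beta\dd\theta\dd w .
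\]
Let $2/\theta_0\le|\eta|\le1/\eps$. Keep only $\theta\in[1/|\eta|,2/|\eta|]$ and those
$w\in S_j$ at distance at least $\frac12$ from the line $\R\eta$. These $w$ form a set of
measure at least $|B_2|-|B_1|-\pi>0$. For them $z\cdot\eta=r\cos\varphi$, where $\varphi$
is the polar angle of $\omega$ and $r=\tau|w\times\eta|\ge\frac14$. Thus
$\Av|e^{iz\cdot\eta}-1|^2\ge c$, and \eqref{eq:kernel} gives $A(\eta)\ge c|\eta|^{2s}$.
\end{proof}

\begin{lem}\label{lem:hypo}
Let $I$ be a compact interval with $|I|\le1$. Let $u\in C(I;L^2(\T^3\times\R^3))$ be
compactly supported in $v$ and satisfy $(\partial_t+v\cdot\nabla_x)u=S$. Then, with an
absolute constant,
\[
 \|u\|_{L^2(I;H^{s'}_{x,v})}\le C\Big(\sup_I\|u\|_{L^2}
 +\|u\|_{L^2(I\times\T^3;H^{s/2}_v)}+\|S\|_{L^2(I\times\T^3;H^{-4}_v)}\Big).
\]
\end{lem}

\begin{proof}
The Fourier transform in $(x,v)$ is smooth in $\eta$ and satisfies
$\partial_t\hat u-\xi\cdot\nabla_\eta\hat u=\hat S$. Fix $\xi\in\Z^3\setminus\{0\}$ and
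put $A=|\xi|^{1/7}$. Let $\varpi(\eta)=|\xi|^{-2}(\xi\cdot\eta)\,\vartheta(\eta/A)$,
where $\vartheta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then $|\varpi|\le CA^{-6}$ and
$|\xi\cdot\nabla\varpi|\le C$, and $\xi\cdot\nabla\varpi=1$ on $B_A$. Integrating
\[
 \frac{\mathrm d}{\mathrm dt}\int\varpi|\hat u|^2\dd\eta
 +\int(\xi\cdot\nabla\varpi)|\hat u|^2\dd\eta
 =2\operatorname{Re}\int\varpi\,\hat S\,\overline{\hat u}\dd\eta
\]
over $I$ gives
\[
 \int_I\!\int_{|\eta|\le A}|\hat u|^2\le C\int_I\!\int_{|\eta|>A}|\hat u|^2
 +CA^{-6}\sum_{t\in\partial I}\int|\hat u(t)|^2
 +CA^{-2}\int_I\!\int\jp\eta^{-4}|\hat S||\hat u| .
\]
Multiply by $A^s=|\xi|^{2s'}$ and sum over $\xi$. On $\{|\eta|>A\}$ use $A^s\le|\eta|^s$.
\end{proof}

\section{Linear Theory: A priori Estimates}\label{sec:linear}

Let $\cP f=\nabla_v\cdot(\nabla_vf+vf)$. We have $\cP\mu=0$, and
$\cP m_a\le C_a\jp v^{-2}m_a$ for $a\ge3$. The operator
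$\cT=-v\cdot\nabla_x+\eps\cP$ generates the Kolmogorov semigroup, which consists of a
linear change of variables and a Gaussian convolution. It preserves positivity and
Schwartz functions, and its norm on each $L^p_k$ is at most $e^{C_kt}$.

Let $g(t,x,v)$ be measurable and admissible for a.e.\ $(t,x)$. We study
\begin{equation}\label{eq:lin}
 \partial_tf+v\cdot\nabla_xf=\eps\cP f+\Lambda_gf,\qquad f(0)\in L^\infty_{k_0}.
\end{equation}
By \eqref{eq:bounded}, $\Lambda_g$ is bounded on $L^\infty_{k_0}$ and on $L^2_\ell$, with
a norm depending on $\eps$. So Duhamel's formula has a unique solution, which is locally
bounded in $L^\infty_{k_0}$ and continuous in $L^2_\ell$. This is what we mean by a
solution of \eqref{eq:lin}.

Let $\rho=m_a$, or $\rho=\mu+\kappa m_a$ with $\kappa>0$, and write $f=\rho\phi$. Let
$2\le p<\infty$. If $\phi$ and $\Lambda_gf/\rho$ are bounded in time with values in
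$L^p(\rho)$, then, as distributions in $t$,
\begin{equation}\label{eq:energy}
 \frac1p\frac{\mathrm d}{\mathrm dt}\iint\rho|\phi|^p\le
 \iint\Lambda_g(\rho\phi)\,|\phi|^{p-2}\phi+\frac\eps{p'}\iint|\phi|^p\cP\rho
 -\eps\One_{p=2}\iint\rho|\nabla_v\phi|^2 .
\end{equation}
Indeed, for $\partial_tf=\cT f+S$ with smooth rapidly decaying data and source, this is
an integration by parts. The general case follows by approximating the datum and the
source $S=\Lambda_gf$.

\subsection{Weighted $L^p$-estimates}

\begin{prop}\label{prop:key}
There are $\lambda>0$ and $a_0\ge14$, depending only on $b$, with the following property.
Let $a\ge a_0$, $m=m_a$, $2\le p<\infty$ and $\phi\in L^p(m)$. Let $g$ be admissible, and
suppose that $a\le k_0$ or that $g=m\phi$. Then, for some $R=R(a)$,
\begin{equation}\label{eq:key}
 \int\Lambda_g(m\phi)\,|\phi|^{p-2}\phi\dd v+\frac\eps{p'}\int|\phi|^p\cP m\dd v
 \le-\lambda|\phi|_{L^p(m)}^p+C_a|\phi\One_{B_R}|_{L^p(m)}|\phi|_{L^p(m)}^{p-1}.
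\end{equation}
If $p=2$, one may add $\frac12\int n'G_*m(\phi'-\phi)^2\dd\Omega$ to the left side.
\end{prop}

\begin{proof}
Put $f=m\phi$, $X=|\phi|_{L^p(\nu m)}$, $Y=|\phi|_{L^p(m)}$ and
$Z=|\phi/\jp v|_{L^p(m)}$. Then $Z\le Y\le X<\infty$. Since $a\ge14$, H\"older's
inequality gives $|f|_{L^1_3}\le CZ$ with an absolute constant. Decompose
\[
 \Lambda_gf=\Qn(G,f)+\Qn(f,\mu)+\Qf(\mu,f)+\Qf(f,\mu)+\Qf(g,f).
\]

\emph{The first term.} By Young's inequality,
\[
 \phi\,\big(n'|\phi'|^{p-2}\phi'-|\phi|^{p-2}\phi\big)
 \le\tfrac1{p'}\big(n'|\phi'|^p-|\phi|^p\big).
\]
For $p=2$ one may subtract $\frac12n'(\phi'-\phi)^2$ from the right side, which accounts
for the last assertion. Since $G\ge0$, two applications of \eqref{eq:nearfar} give
\[
 \int\Qn(G,f)\,|\phi|^{p-2}\phi\dd v\le\frac1{p'}\int\Qn(G,m)\,|\phi|^p\dd v .
\]
Now use Lemma~\ref{lem:barrier}, the bound on $\cP m$, and $\frac12\le\frac1{p'}\le1$.
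As $C_a\nu/\jp v\le\frac{c_1}4\nu+C_a'/\jp v$, this term and the $\cP$ term together
contribute at most $-\frac{c_1}4X^p+C_aZY^{p-1}$.

\emph{The second and third terms} contribute at most $C_aZY^{p-1}$, by \eqref{eq:nearmu}
with $N=a$ and by \eqref{eq:far1} with $\psi=\mu/m$.

\emph{The last two terms} each contribute at most
\begin{equation}\label{eq:last}
 C(0.85)^{a/2}X^p+C_aZY^{p-1}.
\end{equation}
For $\Qf(f,\mu)$ this is \eqref{eq:far2} with $\psi=\phi$. The same applies to $\Qf(g,f)$
when $g=f$, because then $|f|_{L^1_3}\le C$. When $a\le k_0$, use \eqref{eq:far2} with
$\psi=g/m$. Then $|\psi|\le1$, so both norms of $\psi$ are bounded by an absolute
constant, and $|f|_{L^1_3}\le CZ\le CX$ gives \eqref{eq:last}.

Neither $c_1$ nor the constant $C$ in \eqref{eq:last} depends on $a$. So for $a_0$ large
the sum is at most $-\frac{c_1}8Y^p+C_aZY^{p-1}$. Finally
$Z\le Y/R+|\phi\One_{B_R}|_{L^p(m)}$. Take $\lambda=c_1/16$ and $R$ large.
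\end{proof}

\begin{cor}\label{cor:weights}
Let $f$ solve \eqref{eq:lin}. For $a_0\le a\le k_0$,
\begin{equation}\label{eq:Linf}
 \|f(t)\|_{L^\infty_a}\le e^{-\lambda t}\|f(0)\|_{L^\infty_a}
 +C_a\int_0^te^{-\lambda(t-r)}\|f(r)\|_{L^\infty}\dd r .
\end{equation}
If $f=g$ and $f$ is locally bounded in time in $L^2_k$, where $2k\ge a_0$, then
\begin{equation}\label{eq:L2k}
 \|f(t)\|_{L^2_k}\le e^{-\lambda t}\|f(0)\|_{L^2_k}
 +C_k\int_0^te^{-\lambda(t-r)}\|f(r)\|_{L^2}\dd r .
\end{equation}
\end{cor}

\begin{proof}
Let $m=m_a$ and $\phi=f/m$. Insert \eqref{eq:key} into \eqref{eq:energy}, and use
H\"older's inequality in $x$ and Gronwall's lemma. This gives
\[
 \|\phi(t)\|_{L^p(m)}\le e^{-\lambda t}\|\phi(0)\|_{L^p(m)}
 +C_a\int_0^te^{-\lambda(t-r)}\|\phi(r)\One_{B_R}\|_{L^p(m)}\dd r .
\]
The measure $m\dd v\dd x$ is finite and the constants do not depend on $p$. Letting
$p\to\infty$ gives \eqref{eq:Linf}. The choice $p=2$, $a=2k$ gives \eqref{eq:L2k}.
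\end{proof}

By \eqref{eq:Linf} and Gronwall's lemma,
\begin{equation}\label{eq:short}
 \|f(t)\|_{L^\infty_a}\le C_a\|f(0)\|_{L^\infty_a}\qquad
 \text{for }0\le t\le1,\quad a_0\le a\le k_0 .
\end{equation}

\subsection{Regularity for the equation and its adjoint}
From now on $m=m_{2\ell}$. The dual of $L^2_\ell$ for the pairing $\iint f\psi$ is
$L^2(m)$. The adjoint equation
\begin{equation}\label{eq:adj}
 -\partial_t\psi-v\cdot\nabla_x\psi=\eps\cP^*\psi+\Lambda_g^*\psi
\end{equation}
is solved backwards in time in $L^2(m)$ by Duhamel's formula. If $f$ solves
\eqref{eq:lin} and $\psi$ solves \eqref{eq:adj}, then $\iint f\psi$ is constant in time.

\begin{prop}\label{prop:reg}
Let $I=[t_1,t_2]$ with $|I|\le1$.

\noindent{\rm(a)} Every solution of \eqref{eq:adj} on $I$ satisfies
\[
 \sup_I\|\psi\|_{L^2(m)}\le C\|\psi(t_2)\|_{L^2(m)},\qquad
 \|\chi_j\psi\|_{L^2(I;H^{s'}_{x,v})}\le C\jp j^{\ell+8}\|\psi(t_2)\|_{L^2(m)} .
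\]

\noindent{\rm(b)} Consider any family of solutions of \eqref{eq:lin} on $I$, where
$\eps$, $\delta$ and $g$ may vary. If $\|f(t_1)\|_{L^2_\ell}$ is bounded, then the family
is relatively compact in $L^2(I;L^2_{\ell-1})$.
\end{prop}

\begin{proof}
(a) Test \eqref{eq:adj} with $m\psi$. The resulting quadratic form is the right side of
\eqref{eq:energy} with $p=2$, $\rho=m$ and $\phi=\psi$. Proposition~\ref{prop:key} with
$a=2\ell\le k_0$ therefore gives
\begin{equation}\label{eq:adjenergy}
 \sup_I\|\psi\|^2_{L^2(m)}+\int_I\int_{\T^3}\cD(\psi)\dd x\dd t
 \le C\|\psi(t_2)\|^2_{L^2(m)} .
\end{equation}
Let $u=\chi_j\psi$. By Lemma~\ref{lem:coercive}, the first two norms on the right in
Lemma~\ref{lem:hypo} are at most $C\jp j^{\ell+1}\|\psi(t_2)\|_{L^2(m)}$. The source
$S=(\partial_t+v\cdot\nabla_x)u$ satisfies
\[
 \int S\zeta\dd v=-\int\psi\,(\eps\cP+\Lambda_g)(\chi_j\zeta)\dd v .
\]
Apply \eqref{eq:K} with $N=\ell+5$ to both terms of $\Lambda_g$, noting that
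$|G|_{L^1_{\ell+8}}\le C$. This yields
\[
 |(\eps\cP+\Lambda_g)(\chi_j\zeta)|\le C\jp j^{\ell+8}|\zeta|_{C^2_0}\jp v^{-\ell-2}.
\]
Since $H^4(\R^3)\subset C^2_0$, we get
$|S|_{H^{-4}}\le C\jp j^{\ell+8}|\psi|_{L^2(m)}$. Lemma~\ref{lem:hypo} proves (a).

(b) The function $\phi=f/m$ satisfies \eqref{eq:adjenergy} with $t_1$ in place of $t_2$.
For $u=\chi_j\phi$, estimate \eqref{eq:W} gives $|S|_{H^{-4}}\le C_j|f|_{L^1_3}$. By
Lemmas~\ref{lem:coercive} and~\ref{lem:hypo}, $u$ is bounded in $L^2(I;H^{s'})$. Also
$\partial_tu=S-v\cdot\nabla_xu$ is bounded in $L^2(I;H^{-4})$. The Aubin--Lions lemma
gives compactness for each $j$, and the bound on $f$ in $L^2_\ell$ controls large
velocities.
\end{proof}

\subsection{The $L^2$ to $L^\infty$ estimate}

\begin{prop}\label{prop:nash}
Every solution of \eqref{eq:lin} satisfies
$\|f(T)\|_{L^\infty}\le C\|f(T-1)\|_{L^2_\ell}$ for $T\ge1$.
\end{prop}

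\begin{proof}
Let $\psi$ solve \eqref{eq:adj} with $\psi(T)\in C_c^\infty$ and $\|\psi(T)\|_{L^1}=1$.
Put $Y(r)=\|\psi(T-r)\|_{L^2(m)}$ for $0<r\le1$. We have
$|\iint f(T)\psi(T)|\le\|f(T-1)\|_{L^2_\ell}\,Y(1)$, so it suffices to prove $Y(1)\le C$.

Pair $\psi$ with the solutions of \eqref{eq:lin} that start at time $t\in[T-1,T]$ from
bounded, compactly supported data. By \eqref{eq:short} with $a=a_0$, this gives
$\|m_{a_0}\psi(t)\|_{L^1}\le C$. Hence
\begin{equation}\label{eq:L1}
 \|\chi_j\psi(t)\|_{L^1}\le C\jp j^{a_0}.
\end{equation}
On $\T^3\times\R^3$, splitting frequencies at any $A\ge1$ gives
$\|u\|_{L^2}\le CA^3\|u\|_{L^1}+A^{-s'}\|u\|_{H^{s'}}$. Optimizing in $A$ gives Nash's
inequality
\[
 \|u\|_{L^2}\le C\|u\|_{L^1}^\alpha\|u\|_{H^{s'}}^{1-\alpha}.
\]
Apply it to $\chi_j\psi$ on $I=[T-r,T-r/2]$. By \eqref{eq:L1} and
Proposition~\ref{prop:reg}(a),
\begin{align*}
 r^{1/2}Y(r)&\le C\|\psi\|_{L^2(I;L^2(m))}
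 \le C\sum_j\jp j^{-\ell}\|\chi_j\psi\|_{L^2(I;L^2)}\\
 &\le C\,Y(r/2)^{1-\alpha}\sum_j\jp j^{-\ell+\alpha a_0+(1-\alpha)(\ell+8)} .
\end{align*}
The last exponent is at most $8-\alpha(\ell-a_0)=-4$, so the sum converges. Multiply by
$r^{(1-\alpha)/(2\alpha)}$. The finite number $N=\sup_{0<r\le1}r^{1/(2\alpha)}Y(r)$ then
satisfies $N\le CN^{1-\alpha}$. Thus $Y(1)\le N\le C$.
\end{proof}

\section{Linear Theory: Exponential Decay}\label{sec:decay}

Let $f$ solve \eqref{eq:lin}. With $m=m_{2\ell}$ as before, set
\[
 \kappa=\delta^{1/4},\qquad\rho=\mu+\kappa m,\qquad\phi=f/\rho,\qquad
 E(t)=\iint\rho\,\phi^2 .
\]
Let $R=R(2\ell)$. Since $\kappa m\le\rho\le Cm$, and $\rho\ge c$ on $B_R$,
\begin{equation}\label{eq:compare}
 c\|f\|_{L^2_\ell}^2\le E\le\kappa^{-1}\|f\|_{L^2_\ell}^2,\qquad
 c\|\phi\One_{B_R}\|_{L^2(m)}^2\le E\le C\|\phi\|_{L^2(m)}^2 .
\end{equation}

The function $G$ may vanish at large velocities, so we use the $H$-theorem only at bounded
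energy. Fix a smooth function $\Theta$ on $[0,\infty)$ that is constant for large $r$ and
satisfies $\min\{r,1\}\le\Theta(r)\le r$. Define
\[
 M_2=\delta\,\Theta(\mu\mu_*/\delta),\qquad M_1=\mu\mu_*-M_2,\qquad
 D(\phi)=\int_{\T^3}\int M_1\,(\phi'+\phi_*'-\phi-\phi_*)^2\dd\Omega\dd x .
\]
The weight $M_1$ is symmetric in $(v,v_*)$ and invariant under collisions. As
$G_*\ge(\mu_*-\delta)_+$ and $\mu\le1$,
\begin{equation}\label{eq:M1}
 0\le M_1\le(\mu\mu_*-\delta)_+\le G_*\mu .
\end{equation}

\begin{lem}\label{lem:H}
For $\delta$ small enough,
\begin{equation}\label{eq:H}
 \frac{\mathrm dE}{\mathrm dt}+\frac12D(\phi)+c\kappa E
 \le C\kappa\|\phi\One_{B_R}\|_{L^2(m)}^2 .
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{eq:energy} with $p=2$ and drop the gradient term. Since $\cP\mu=0$,
\[
 \frac12\frac{\mathrm dE}{\mathrm dt}\le\iint\Lambda_g(\mu\phi)\phi
 +\kappa\iint\Big(\Lambda_g(m\phi)\phi+\frac\eps2\phi^2\cP m\Big).
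\]
By Proposition~\ref{prop:key} and Young's inequality, the second term is at most
\begin{equation}\label{eq:tailpart}
 -\tfrac12\kappa\lambda\|\phi\|_{L^2(m)}^2+C\kappa\|\phi\One_{B_R}\|_{L^2(m)}^2 .
\end{equation}
For the first term, fix $(t,x)$. Write
$2\phi(\phi'-\phi)=(\phi'^2-\phi^2)-(\phi'-\phi)^2$ and use $Q_\eps(\mu,\mu)=0$ to get
\[
 \int\Lambda_g(\mu\phi)\phi\dd v=\frac12\int Q_\eps(g,\mu)\phi^2\dd v
 -\frac12\int G_*\mu\,(\phi'-\phi)^2\dd\Omega
 +\int(M_1+M_2)\,\phi_*(\phi'-\phi)\dd\Omega .
\]
By \eqref{eq:K} with $N=2\ell+3$, and because $k_0\ge2\ell+10$, we have
$|Q_\eps(g,\mu)|\le C\delta m$. Next, by \eqref{eq:M1} and the symmetries of
$M_1\dd\Omega$, the middle integral and the $M_1$ term add up to at most
\begin{align*}
 \int M_1\Big(-\frac12(\phi'-\phi)^2+\phi_*(\phi'-\phi)\Big)\dd\Omega
 &=\int M_1(\phi+\phi_*)(\phi'-\phi)\dd\Omega\\
 &=-\frac14\int M_1(\phi'+\phi_*'-\phi-\phi_*)^2\dd\Omega .
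\end{align*}
Finally, for $i\le2$,
\[
 |\nabla_v^iM_2|\le C\jp v^2\min\{\delta,\mu\mu_*\}
 \le C\delta^{1/2}\jp v^2(\mu\mu_*)^{1/2}.
\]
So \eqref{eq:reg}, and \eqref{eq:K} applied to $\zeta=M_2(\cdot,v_*)$ with $N=\ell+5$, give
\[
 \int M_2\,\phi_*(\phi'-\phi)\dd\Omega
 =\iint\phi_*\phi\,K_{M_2(\cdot,v_*)}(v,v_*)\dd v_*\dd v
 \le C\delta^{1/2}|\phi|_{L^2(m)}^2 .
\]
Altogether
$\iint\Lambda_g(\mu\phi)\phi\le-\frac14D(\phi)+C\kappa^2\|\phi\|_{L^2(m)}^2$.
For small $\kappa$ the last term is absorbed by \eqref{eq:tailpart}, and
\eqref{eq:compare} gives \eqref{eq:H}.
\end{proof}

\begin{prop}\label{prop:decay}
There are $\delta_0,\lambda_1,C>0$ with the following property. If $\eps\le\delta=\delta_0$
and $f$ is a solution of \eqref{eq:lin} satisfying \eqref{eq:moments} at all times, then
\[
 \|f(t)\|_{L^2_\ell}\le Ce^{-\lambda_1t}\|f(0)\|_{L^2_\ell}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:compare}, $E'\le C\kappa E$. It is therefore enough to find
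one small $\delta$ for which all such solutions satisfy $E(1)\le(1-\kappa^2)E(0)$. We can
then iterate in time and use \eqref{eq:compare}. Suppose there is no such $\delta$. Then
there are $\eps_i\le\delta_i\to0$, admissible $g_i$, and solutions $f_i=\rho_i\phi_i$
satisfying \eqref{eq:moments}, with
\[
 E_i(0)=1,\qquad E_i(1)>1-\kappa_i^2 .
\]

\emph{Step 1: a nonzero limit.} The inequality $E_i'\le C\kappa_iE_i$ forces $E_i\to1$
uniformly on $[0,1]$. Integrating \eqref{eq:H} gives
\[
 \frac12\int_0^1D_i(\phi_i)\dd t+c\kappa_i\int_0^1E_i\dd t
 \le\kappa_i^2+C\kappa_i\int_0^1\|\phi_i\One_{B_R}\|_{L^2(m)}^2\dd t\le C\kappa_i .
\]
Hence
\begin{equation}\label{eq:limits}
 \int_0^1D_i(\phi_i)\dd t\to0,\qquad
 \liminf_{i\to\infty}\int_0^1\|\phi_i\One_{B_R}\|_{L^2(m)}^2\dd t>0 .
\end{equation}
By \eqref{eq:compare} and Proposition~\ref{prop:reg}(b), a subsequence of $f_i$ converges
a.e.\ and in $L^2(0,1;L^2_{\ell-1})$, hence also in $L^2_{t,x}L^1_3$. Call the limit
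$f=\mu\phi$. It satisfies \eqref{eq:moments} for a.e.\ $t$. Since $\rho_i\to\mu$
uniformly, \eqref{eq:limits} shows that $\phi\ne0$.

\emph{Step 2: the limit is a collision invariant.} By \eqref{eq:limits} and Fatou's lemma,
for a.e.\ $(t,x)$ we have $\phi'+\phi_*'=\phi+\phi_*$ for almost all collisions with
$\theta\le\theta_0$. So, for a.e.\ value of $v+v_*$ and $|v-v_*|$, the function
$\sigma\mapsto\phi'+\phi_*'$ is locally constant a.e.\ on the sphere, hence constant. The
identity thus holds for all angles, and
$\phi(t,x,\cdot)\in\operatorname{span}\{1,v,|v|^2\}$.

\emph{Step 3: the limit is zero.} Let $\zeta$ be a test function. By \eqref{eq:W} and
dominated convergence, after integration in $(t,x)$,
\[
 \int\Lambda_{g_i}f_i\,\zeta\dd v
 =\iint\big((\mu+g_i)_*f_i+(f_i)_*\mu\big)W_{\eps_i}\zeta\dd v_*\dd v
 \longrightarrow\iint\mu\mu_*(\phi+\phi_*)\,W\zeta\dd v_*\dd v .
\]
The limit equals
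$\lim_{\eps\to0}\int\mu\mu_*(\phi+\phi_*)(\zeta'-\zeta)\dd\Omega$. This vanishes because
$\mu\mu_*(\phi+\phi_*)$ is invariant under collisions. Therefore
$\partial_t\phi+v\cdot\nabla_x\phi=0$. The Fourier coefficients of $\phi$ in $x$ then satisfy
\[
 \hat\phi(t,\xi,v)=e^{-i(t-r)\xi\cdot v}\,\hat\phi(r,\xi,v)\qquad\text{for a.e. }t,r .
\]
Both coefficients are polynomials in $v$, so they vanish when $\xi\ne0$. The coefficient
with $\xi=0$ is a collision invariant, and by \eqref{eq:moments} it is orthogonal in
$L^2(\mu)$ to all collision invariants. Thus $\phi=0$, contradicting Step~1.
\end{proof}

\section{Nonlinear Theory}\label{sec:nonlinear}

Fix $\delta=\delta_0$. For $\eps\le\delta_0$ consider
\begin{equation}\label{eq:approx}
 \partial_tF+v\cdot\nabla_xF=\eps\cP F+Q_\eps(F,F),\qquad F(0)=\mu+f_0 .
\end{equation}
In terms of $f=F-\mu$, this is \eqref{eq:lin} with $g=f$.

\subsection{Local existence for the regularized equation}

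\begin{lem}\label{lem:local}
There is $T_\eps>0$ with the following property. If $\|f_0\|_{L^\infty_{k_0}}\le1$ and
$\mu+f_0\ge0$, then \eqref{eq:approx} has a solution $F=\mu+f\ge0$ on $[0,T_\eps]$ with
$\|f(t)\|_{L^\infty_{k_0}}\le2\|f_0\|_{L^\infty_{k_0}}$. If $f_0$ satisfies
\eqref{eq:moments}, so does $f(t)$. If $f_0\in L^2_k$, then $f$ is bounded in $L^2_k$ on
$[0,T_\eps]$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the set of $h$ with $H=\mu+h\ge0$ and
$\sup_t\|h(t)\|_{L^\infty_{k_0}}\le2\|f_0\|_{L^\infty_{k_0}}$. The kernel of $Q_\eps$ has
a bounded integral in $\sigma$. So there is $L=L_\eps$ such that $LH+Q_\eps(H,H)\ge0$ for
all $h\in\mathcal X$. Map $h$ to the solution $f$ of
\[
 \partial_tf=(\cT-L)f+Lh+Q_\eps(H,h)+Q_\eps(h,\mu),\qquad f(0)=f_0 .
\]
Then $F=\mu+f$ solves $\partial_tF=(\cT-L)F+LH+Q_\eps(H,H)$, so $F\ge0$. By
\eqref{eq:bounded}, the map is a contraction of $\mathcal X$ when $T_\eps$ is small.

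If $f_0\in L^2_k$, then by \eqref{eq:bounded} the iterates starting from $0$ satisfy
\[
 \|f^{i+1}(t)\|_{L^2_k}\le C_k\|f_0\|_{L^2_k}+C_{\eps,k}\int_0^t\|f^i(r)\|_{L^2_k}\dd r .
\]
They are therefore bounded in $L^2_k$ uniformly in $i$, and so is the limit.

Finally, $Q_\eps(F,F)$ conserves mass, momentum and energy, and $\cP^*$ maps
$\operatorname{span}\{1,v,|v|^2\}$ into itself. The moments in \eqref{eq:moments} thus
solve a homogeneous linear system of ordinary differential equations, and they remain zero.
\end{proof}

\subsection{Global existence and removal of the regularization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: uniform estimates.} Suppose that \eqref{eq:approx} has a solution $F\ge0$
on $[0,T]$ which satisfies \eqref{eq:moments} and $\|f(t)\|_{L^\infty_{k_0}}\le\delta_0$.
Then $g=f$ is admissible, and Proposition~\ref{prop:decay} gives
\begin{equation}\label{eq:decay}
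 \|f(t)\|_{L^2_\ell}\le Ce^{-\lambda_1t}\|f_0\|_{L^2_\ell}.
\end{equation}
Use Proposition~\ref{prop:nash} for $t\ge1$ and \eqref{eq:short} for $t\le1$. As
$L^\infty_{k_0}\subset L^2_\ell$, we find
\[
 \|f(t)\|_{L^\infty}\le Ce^{-\lambda_1t}\|f_0\|_{L^\infty_{k_0}}.
\]
Inserting this into \eqref{eq:Linf} with $a=k_0$ proves \eqref{eq:main1} on $[0,T]$. Here
$\lambda'=\min\{\lambda_1,\lambda/2\}$, and $C_*\ge1$ does not depend on $\eps$ or $T$. If
$f$ is bounded in $L^2_k$ with $k\ge k_0$, then inserting \eqref{eq:decay} into
\eqref{eq:L2k} proves \eqref{eq:main2}, again uniformly in $\eps$ and $T$.

\emph{Step 2: continuation.} Let $\delta_*=\delta_0/(2C_*)$ and
$\|f_0\|_{L^\infty_{k_0}}\le\delta_*$. By Lemma~\ref{lem:local}, the hypothesis of Step~1
holds with $T=T_\eps$. Whenever it holds on $[0,T]$, Step~1 gives
$\|f(T)\|_{L^\infty_{k_0}}\le\delta_0/2$. Lemma~\ref{lem:local} then extends the solution
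to $[0,T+T_\eps]$ with the same hypothesis, and with a finite $L^2_k$ norm if
$f_0\in L^2_k$. So \eqref{eq:approx} has a global solution $F_\eps=\mu+f_\eps\ge0$
satisfying \eqref{eq:main1} and \eqref{eq:main2} uniformly in $\eps$.

\emph{Step 3: the limit $\eps\to0$.} Apply Proposition~\ref{prop:reg}(b) on each interval
$[i,i+1]$ and take a diagonal subsequence. Then $F_\eps\to F\ge0$ a.e. The function
$F_\eps$ satisfies \eqref{eq:weak} with $W_\eps$ in place of $W$, and with the additional
term $\eps\iiint F_\eps\cP^*\zeta$, which tends to $0$. We have $F_\eps\le Cm_{k_0}$, and
$W_\eps\zeta\to W\zeta$ with the bound \eqref{eq:W}. Dominated convergence gives
\eqref{eq:weak} for $F$.

The bounds \eqref{eq:main1} and \eqref{eq:main2} pass to the limit for a.e.\ $t$. By
\eqref{eq:weak}, $F$ has a representative that is weakly continuous in time, and for this
representative they hold for every $t\ge0$.
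\end{proof}

\end{document}
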